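\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Diff}{\mathrm{Diff}}

\title[Global existence and breakdown for semi-invariant metrics]{Global existence and breakdown for semi-invariant Riemannian metrics in hydrodynamics}
\author{Claude}
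\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sobolev kinetic energies with density dependent coefficients define semi-invariant Riemannian metrics on the diffeomorphism group of a closed $d$-manifold.
Bauer and Modin proved global existence when the order $k$ exceeds $d/2+1$, there is no potential, and the lowest and highest coefficients $a_0,a_k$ are bounded away from zero.
They suggested that positivity of $a_k$ should be enough.
We show that it is not, on any closed manifold, and we identify the threshold at vacuum.
For nondecreasing $a_k$, smooth solutions are global if $\int_0^1\sqrt{a_k(r)}\,\ud r/r=\infty$.
On flat tori, for $k\geq3$ and $ra_k'/a_k$ bounded, this is also necessary for global existence with arbitrary lower order coefficients.
Our existence theorem needs no uniform lower bound on $a_0$, lets $a_k$ decay at high density, and admits pressure and capillarity.
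We also obtain global existence at the critical order $k=d/2+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Arnold~\cite{Ar} and of Ebin and Marsden~\cite{EM}, many equations of fluid motion have been studied as geodesic flows on groups of diffeomorphisms.
For right invariant Sobolev metrics of order $k>d/2+1$ on a closed $d$-manifold $M$, the conserved energy controls the Lipschitz norm of the velocity, and geodesics exist for all time \cite{BV,BBCEK}.

Bauer and Modin~\cite{BM} extended this theory to \emph{semi-invariant} metrics, whose coefficients $a_0,\dots,a_k$ are functions of the density.
Their global theorem assumes $k>d/2+1$, no potential energy, $\inf a_0>0$, and $\inf a_k>0$, so that the metric dominates a complete right invariant one.
In \cite[\S2.5]{BM} they consider it likely that $\inf a_k>0$ can be relaxed to $a_k>0$.
How far may the leading coefficient degenerate?

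We show that the two ends of the density range behave differently.
At high density $a_k$ may decay like a power, though not like an arbitrary one.
At vacuum it may decay like $\abs{\log\rho}^{-2}$, but not like $\abs{\log\rho}^{-\gamma}$ with $\gamma>2$.
These results bear on three subjects.

\textbf{Optimal transport:}
Semi-invariant metrics descend to higher order versions of Otto's metric~\cite{Ot} on probability densities.
The completeness results of \cite{BJM,BM} for such metrics rest on right invariance, or on comparison with it.
Our criterion is an integral condition of Osgood type.
Similar conditions were found by Bruveris and M{\o}ller-Andersen~\cite{BMA} for metrics on curves weighted by the total length.
Here the weight varies from point to point.

\textbf{Compressible fluids and shallow water:}
These models have a potential energy and the kinetic term $\rho\abs{u}^2$.
Both are excluded from the global theorem of \cite{BM} and admitted here.
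For first order models, Inci~\cite{In} gave a Lagrangian well-posedness proof for the Serre--Green--Naghdi (SGN) equations on the line, and Liu, Pego and Pu~\cite{LPP} proved breakdown for a regularized shallow water system.
We find that breakdown occurs at arbitrarily high order.

\textbf{PDE analysis:}
At the critical order $k=d/2+1$ the energy no longer controls the Lipschitz norm.
Global existence holds for right invariant $H^{3/2}$ metrics on the circle \cite{PW,BKP}.
Bauer, Preston and Valletta~\cite{BPV} conjecture it for the critical EPDiff equation on $\RR^d$, and prove breakdown for homogeneous metrics of lower integer order.
In the semi-invariant case there is a further difficulty: the leading coefficient of the inertia operator has no a priori upper bound or modulus of continuity.
We combine the logarithmic argument of Brezis and Gallouet~\cite{BG} with elliptic estimates at a shrinking length scale.

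\subsection{Main results}
Let $(M,g)$ be closed, connected and oriented, with volume form $\mu$, and let $P^\infty(M)$ be the space of smooth positive probability densities.
Following \cite{BM}, we study the Lagrangian
\[
L(u,\rho)=\frac12\sum_{i=0}^k\int_M a_i(\rho)\abs{\nabla^iu}^2\mu-V(\rho).
\]
Throughout, $k\geq1$ is an integer, the functions $a_i\colon\RR_{>0}\to\RR_{\geq0}$ are smooth with $a_0>0$ and $a_k>0$, and $\delta V/\delta\rho$ is a smooth nonlinear differential operator of order at most $2k-2$.
The equations of motion are
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&m_t+\nabla_um+(\divv u)m+(\nabla u)^\top m=\rho\nabla B,\\
&\rho_t+\divv(\rho u)=0,
\end{aligned}\right.
\end{equation}
where
\[
m=A(\rho)u=\sum_{i=0}^k(\nabla^i)^*\big(a_i(\rho)\nabla^iu\big),\qquad
B=\frac12\sum_{i=0}^ka_i'(\rho)\abs{\nabla^iu}^2-\frac{\delta V}{\delta\rho}.
\]

We write $S*T$ for a sum of contractions of $S\otimes T$ with fixed smooth tensor fields.
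We say that $V$ has \emph{weight at most $q$} if $\delta V/\delta\rho$ is a finite sum of terms
\begin{equation}\label{eq:weight}
c(\rho)\,\nabla^{l_1}\rho*\dots*\nabla^{l_\nu}\rho,\qquad \nu\geq0,\quad l_1+\dots+l_\nu\leq q,
\end{equation}
with $c$ smooth.
A function $c$ is \emph{tempered} if for each $l\geq0$ there is $C$ such that $\abs{(r\partial_r)^lc(r)}\leq C(r+1/r)^C$.
The following examples indicate the scope of the theorem.

\begin{example}
The potential $V=\int_M\big(\rho e(\rho)+\sum_{i=1}^{k-1}\kappa_i(\rho)\abs{\nabla^i\rho}^2\big)\mu$, with $e,\kappa_i\geq0$, describes pressure and capillarity.
It is bounded below and has weight at most $2k-2$.
\end{example}

\begin{example}
On a flat torus take $k>d/2+1$, $a_0(r)=r$, $V=0$, and no intermediate coefficients.
For $a_k(r)=r^\beta$, all solutions are global if $\beta\leq0$ is close to zero, whereas some break down for every small $\beta>0$.
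For $a_k(r)=(C+\log^2r)^{-\gamma/2}$, with $\gamma>0$ and $C$ large, all solutions are global if and only if $\gamma\leq2$.
\end{example}

\begin{example}
In \cite{BM} the SGN model is given by $a_0=r$, $a_1=r^3/3$ and $V=\frac12\int_M\rho^2\mu$.
Adding any constant coefficient $a_2>0$ makes it globally well-posed on every closed surface.
\end{example}

\begin{maintheorem}
Consider \eqref{eq:main} with smooth initial data $(\rho_0,u_0)$, where $\rho_0\in P^\infty(M)$.
\begin{enumerate}
\item For every $k\geq1$ there is a unique smooth solution on a maximal open interval $J\ni0$, and it depends smoothly on the data.

\item Let $k>d/2+1$ and $\alpha=\min\{1,(2k-2-d)/d\}$.
Let $V$ be bounded below and of weight at most $2k-2$.
Then $J=\RR$ provided that
\begin{equation}\label{eq:osgood}
\int_0^1\Big(\min_{[r,1]}a_k\Big)^{1/2}\,\frac{\ud r}{r}=\infty
\qquad\text{and}\qquad
\inf_{r\geq1}r^\alpha a_k(r)>0 .
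\end{equation}

\item Let $k=d/2+1$.
Suppose that $\inf a_k>0$, that $\abs{(r\partial_r)^la_k}\leq C_la_k$ for all $l$, and that $1/a_0,a_0,\dots,a_{k-1}$ are tempered.
Let $V$ be bounded below and of weight at most $2k-3$, with tempered coefficients.
Then $J=\RR$.

\item Let $M$ be a circle or a Riemannian product $S^1\times M'$.
Let $V=0$, $a_0(r)=r$, and
\[
\abs{ra_k'(r)}\leq Ka_k(r)\quad(r>0),\qquad\int_0^1\sqrt{a_k(r)}\,\frac{\ud r}{r}<\infty .
\]
If $k\geq3$, there is a choice of $a_{k-1}$, with $a_1=\dots=a_{k-2}=0$, such that $\sup J<\infty$ for some data.
If $K$ is below a positive constant depending only on $k$, this holds for every $k\geq2$ with $a_1=\dots=a_{k-1}=0$.

\item Let $M$ be arbitrary, $k\geq2$, $V=0$, and $a_1=\dots=a_{k-1}=0$.
Let $a_k(r)=\delta r^{-N}$, with $N$ sufficiently large and then $\delta>0$ sufficiently small.
There is $a_0$ with $\inf a_0>0$ such that $\sup J<\infty$ for some data.
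\end{enumerate}
\end{maintheorem}

Part (1) is due to \cite{BM} unless $k=1$ and $a_1$ is non-constant.
Part (2) contains their global existence theorem, and part (5) disproves the extension they proposed.
Parts (2) and (4) together give an exact criterion.

\begin{corollary}\label{cor:iff}
Let $M$ be as in (4), for instance a flat torus, and let $k\geq3$ and $k>d/2+1$.
Let $a_k$ be nondecreasing with $ra_k'/a_k$ bounded.
All smooth geodesics are global for every choice of $a_0,\dots,a_{k-1}$ if and only if $\int_0^1\sqrt{a_k(r)}\,\ud r/r=\infty$.
\end{corollary}

We prove (1)--(3) in Section~\ref{sec:wp} and (4)--(5) in Section~\ref{sec:bd}.
The cases that remain open are listed in Section~\ref{sec:outlook}.

\section{Well-posedness for semi-invariant metrics}\label{sec:wp}

\subsection{Background on the equations}
We associate with $\varphi\in\Diff(M)$ the density given by $\rho\mu=\varphi_*\mu/\mu(M)$.
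By Moser's theorem every density arises in this way.
With $u=\dot\varphi\circ\varphi^{-1}$, the system \eqref{eq:main} is the Euler--Lagrange equation of $L$ on $T\Diff(M)$, and for $V=0$ it is a geodesic equation \cite[\S2.2]{BM}.
It is time reversible and conserves $\frac12\int_Mm\cdot u\,\mu+V(\rho)$.

Put $\sigma=\log\rho$ and $D_t=\partial_t+\nabla_u$, so that $D_t\sigma=-\divv u$.
For a tensor field $f$,
\begin{equation}\label{eq:comm}
D_t\nabla^lf=\nabla^lD_tf+\sum_{i=1}^l\nabla^iu*\nabla^{l+1-i}f+\sum_{i+i'\leq l-1}\nabla^iu*\nabla^{i'}f,
\end{equation}
where the last sum comes from curvature.
The field $w=m/\rho$ satisfies
\begin{equation}\label{eq:w}
D_tw+(\nabla u)^\top w=\nabla B .
\end{equation}
Hence, if $w$ is initially a gradient, then $w=\nabla p$ for all time, with $D_tp=B$.
We call such solutions \emph{potential flows}.

\subsection{Local well-posedness}
The restriction on $a_1$ in \cite{BM} disappears when derivatives are counted in Lagrangian variables.

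\begin{proof}[Proof of part (1)]
We have $\rho\circ\varphi=(\mu(M)\det D\varphi)^{-1}$ and $(\nabla f)\circ\varphi=\nabla(f\circ\varphi)(D\varphi)^{-1}$.
The kinetic energy is therefore the integral of a smooth function $\mathcal L$ of the $k$-jets of $\varphi$ and $\dot\varphi$, quadratic in the latter.
In coordinates its Euler--Lagrange expression is
\[
\sum_{\abs\gamma\leq k}(-\partial)^\gamma\Big(\partial_t\frac{\partial\mathcal L}{\partial(\partial^\gamma\dot\varphi)}-\frac{\partial\mathcal L}{\partial(\partial^\gamma\varphi)}\Big),
\]
which contains at most $2k$ space derivatives of $\varphi$, $\dot\varphi$ and $\ddot\varphi$.
The force $(\nabla\,\delta V/\delta\rho)\circ\varphi$ contains at most $2k$ derivatives of $\varphi$.
So the equation has the form
\[
A_\varphi\nabla_t\dot\varphi=F(\varphi,\dot\varphi),\qquad A_\varphi h=\big(A(\rho)(h\circ\varphi^{-1})\big)\circ\varphi,
\]
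where $A_\varphi h$ and $F(\varphi,h)$ are smooth differential operators of order $2k$ in $(\varphi,h)$.

Let $s>d/2+2k$ be an integer and $\mathcal D^s(M)$ the group of $H^s$ diffeomorphisms.
By the $\omega$-lemma \cite{EM}, both operators map $T\mathcal D^s(M)$ smoothly to the bundle of $H^{s-2k}$ vector fields along $\varphi$.
Since $a_i(\rho)\in H^{s-1}$, the Lax--Milgram lemma and elliptic regularity show that $A(\rho)\colon H^s\to H^{s-2k}$ is invertible.
Thus the equation is given by a smooth vector field on $T\mathcal D^s(M)$, equivariant under volume preserving diffeomorphisms.
The no-loss-no-gain lemma \cite[Appendix~A]{BM} states that for such a field the maximal interval of existence for smooth data is independent of $s$.
The claim now follows from ODE theory on Hilbert manifolds.
\end{proof}

In particular the SGN metric has a smooth spray, contrary to a remark in the introduction of \cite{BM}; compare \cite{In}.

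\subsection{Global well-posedness}
Both global results rest on one continuation principle, whose proof is given in Section~\ref{sec:cont}.

\begin{proposition}\label{prop:cont}
Let $k\geq d/2+1$ and let $V$ have weight at most $2k-2$.
Let $(\rho,u)$ be a smooth solution on $[0,T)$, $T<\infty$, with bounded kinetic energy.
It extends beyond $T$ if either
\begin{enumerate}
\item[(a)] $\sigma$ is bounded on $[0,T)\times M$, or
\item[(b)] the $a_i$ and $V$ are as in part (3) of the Main Theorem.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of parts (2) and (3)]
The kinetic energy is bounded because $V$ is bounded below.
Thus (3) follows from case (b).
For (2) it suffices to bound $\Sigma(t)=\norm{\sigma(t)}_{L^\infty}$ on bounded time intervals.

The function $\omega(s)=(\min_{[e^{-s},1]}a_k)^{-1/2}$ is nondecreasing, and \eqref{eq:osgood} gives
\[
\int_0^\infty\frac{\ud s}{\omega(s)}=\infty,\qquad \frac1{a_k(\rho)}\lesssim\omega(\Sigma)^2+\rho^\alpha .
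\]
Note that $2(d+1-k)_+=d(1-\alpha)<d$.
By Lemma~\ref{lem:sob}(ii) and Cauchy--Schwarz,
\[
\abs{\nabla u(x)}^2\lesssim\int_M\frac{\dist(x,\cdot)^{-d(1-\alpha)}}{a_k(\rho)}\,\mu
\lesssim\omega(\Sigma)^2+\int_M\dist(x,\cdot)^{-d(1-\alpha)}\rho^\alpha\mu .
\]
In the last integral, the ball of radius $e^{-\Sigma/d}$ about $x$ contributes $O(1)$, since $\rho\leq e^\Sigma$.
By H\"older's inequality and $\int_M\rho\mu=1$, its complement contributes $O((1+\Sigma)^{1-\alpha})$.
Therefore $\Sigma'\lesssim\omega(\Sigma)+1+\Sigma$ almost everywhere.

By Cauchy condensation, $\sum_n2^n/\omega(2^n)=\infty$.
Then also $\sum_n\min\{1,2^n/\omega(2^n)\}=\infty$, which means that $\int_0^\infty\ud s/(\omega(s)+1+s)=\infty$.
So $\Sigma$ stays bounded in finite time.
\end{proof}

\begin{remark}\label{rem:alpha}
For $d/2+1<k\leq d+1$, the exponent $\alpha$ cannot be improved by any argument that uses only the length of the path.
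On a flat torus take $a_0=r$, $a_k=r^{-\alpha'}$ with $\alpha'>\alpha$, and no other coefficients.
Fix $\theta\in(\alpha/\alpha',1)$.
Let $F>0$ be smooth and radial, equal to $\abs x^{-\theta d}$ outside the unit ball, and with the same integral as $\abs x^{-\theta d}$ over that ball.
Let $\rho_\epsilon$ equal $c\epsilon^{-\theta d}F(x/\epsilon)$ near the origin and be independent of $\epsilon$ elsewhere.

These densities are transported by $u=\dot\epsilon\,Y(x/\epsilon)$, where $Y$ is the compactly supported radial solution of $\divv(FY)=\theta dF+x\cdot\nabla F$.
The squared speed is $O\big(\dot\epsilon^2(1+\epsilon^{\theta d\alpha'+d-2k})\big)$, and $\theta d\alpha'+d-2k>-2$.
As $\epsilon\to0$, the density becomes unbounded along a path of finite length.
\end{remark}

\subsection{Propagation of regularity}\label{sec:cont}
Fix $q=2d$.
For $\lambda\geq2$ we use the norms
\[
\norm f_{(s)}=\lambda^{1/2}\sum_{l=0}^s\lambda^{-l}\norm{\nabla^lf}_{L^q},\qquad
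[f]_s=\norm f_{L^\infty}+\lambda^{-1}\norm{\nabla f}_{(s-1)} .
\]
The first is the $W^{s,q}$ norm after magnifying lengths by $\lambda$.
Since $q>d$, Morrey's inequality and the Leibniz rule give, for $s\geq1$ and uniformly in $\lambda$,
\begin{equation}\label{eq:alg}
[f]_s\lesssim\norm f_{(s)},\qquad\norm{f*f'}_{(s)}\lesssim[f]_s\norm{f'}_{(s)},\qquad[f*f']_s\lesssim[f]_s[f']_s .
\end{equation}
If $\norm{\nabla\sigma}_{(s-1)}\leq\lambda$, the chain rule gives $[c(\sigma)]_s\lesssim\max_{l\leq s}\norm{c^{(l)}(\sigma)}_{L^\infty}$.

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Note that $k\geq2$.
Fix $n\geq1$, write $a=a_k(\rho)$ and $\Sigma=\norm\sigma_{L^\infty}$, and set
\[
\lambda(t)=\lambda_0^{\exp(Dt)},\qquad
X=\lambda^{1-2k}\norm{a^{-1/2}m}_{(n)}+\lambda^{-1}\norm{\nabla\sigma}_{(n+2k-2)} .
\]
We shall show that, for $\eta$ small and $D,\lambda_0$ large, the bounds
\begin{equation}\label{eq:boot1}
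X\leq1,\qquad\Sigma\leq\eta\log\lambda
\end{equation}
hold on $[0,T)$.
Assume them on an initial interval.

All constants below are independent of $t,\eta,D,\lambda_0$.
We write $\Theta$ for any quantity of the form $Ce^{C\Sigma}$.
Only finitely many occur, and we fix $\eta$ so that each satisfies $\Theta\lesssim\lambda^{1/4}$.
In case (a) we even have $\Theta\lesssim1$.
In both cases $a\gtrsim1$, and the $\sigma$-derivatives of $\log a$ are bounded along the solution.
The energy bound, Lemma~\ref{lem:sob}(i) and Sobolev embedding give
\begin{equation}\label{eq:energy}
\norm{a^{1/2}\nabla^ku}_{L^2}+\norm{\nabla u}_{W^{1,d}}+\norm{\nabla u}_{L^q}\lesssim1,\qquad\norm u_{L^\infty}\leq\Theta .
\end{equation}

\emph{Step 1: the velocity.}
We claim that $Y=\lambda^{1-k}\norm{a^{1/2}\nabla^ku}_{(n+k)}$ is bounded.
First,
\begin{equation}\label{eq:GN}
\norm{\nabla^su}_{L^q}\lesssim\lambda^{s-3/2}(1+Y),\qquad2\leq s\leq n+2k .
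\end{equation}
For $s\geq k$ this follows from $[a^{-1/2}]_{n+k}\lesssim1$.
For $s<k$ use the Gagliardo--Nirenberg inequality between $\nabla^2u\in L^d$ and $\nabla^ku\in L^q$, with exponent $(s-3/2)/(k-3/2)$.

Cover $M$ by balls $Q$ of radius $1/\lambda$ whose doubles have bounded overlap.
Let $a_Q$ be the value of $a$ at the centre of $Q$.
In normal coordinates on $2Q$ write $\nabla^ku=\partial^ku+\Gamma u$, where $\Gamma$ has order at most $k-1$.
Then
\[
(\nabla^k)^*(a\,\partial^ku)=m-(\nabla^k)^*(a\,\Gamma u)-\sum_{i<k}(\nabla^i)^*(a_i\nabla^iu).
\]
By \eqref{eq:boot1}, $\abs{\nabla^l\sigma}\lesssim\lambda^l$ for $1\leq l\leq n+k$.
After dividing by $a_Q$ and rescaling $Q$ to unit size, the operator on the left is thus uniformly elliptic, with scalar principal symbol and coefficients bounded in $C^n$.
It annihilates polynomials of degree less than $k$.

Apply the interior $W^{n+2k,q}$ estimate \cite{ADN}, with an $L^2$ norm as lower order term, to $u$ minus such a polynomial.
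With Poincar\'e's inequality this gives
\begin{multline*}
\lambda^{1-k}\norm{a^{1/2}\nabla^ku}_{(n+k),Q}\lesssim\lambda^{1-2k}\norm{a^{-1/2}m}_{(n),2Q}\\
+\lambda^{d/2+1-k}\norm{a^{1/2}\nabla^ku}_{L^2(2Q)}+\Theta\lambda^{1-k}\sum_{i<k}\norm{\nabla^iu}_{(n+k),2Q}.
\end{multline*}
The last sum contains all contributions of $\Gamma u$ and of the lower coefficients.
Now take the $\ell^q$ norm over the balls, using $\ell^2\subset\ell^q$ and $k\geq d/2+1$.
By \eqref{eq:energy} and \eqref{eq:GN} we get $Y\lesssim1+\Theta\lambda^{-1/2}(1+Y)$.
So $Y\lesssim1$ for $\lambda_0$ large.
From \eqref{eq:GN} and Lemma~\ref{lem:sob}(iii) we conclude that
\begin{equation}\label{eq:u}
\norm{\nabla^2u}_{(n+2k-2)}\lesssim\lambda,\qquad[\nabla u]_{n+2k-1}\lesssim\log\lambda,\qquad[u]_{n+2k}\leq\Theta .
\end{equation}

\emph{Step 2: the force.}
We claim that $\norm{a^{-1/2}\rho\nabla B}_{(n)}\lesssim\lambda^{2k-1}$.
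Put $P=a^{1/2}\nabla^ku$ and $\chi(\sigma)=\rho a_k'(\rho)/a_k(\rho)$.
The term of $B$ with $i=k$ contributes
\[
\tfrac12a^{-1/2}\big((\chi'-\chi)\abs P^2\nabla\sigma+\chi\nabla\abs P^2\big).
\]
This obeys the bound by \eqref{eq:alg}, since $\norm P_{(n+k)}\lesssim\lambda^{k-1}$.

Any other term $B'$ of $B$ contributes at most $\Theta\lambda[B']_{n+1}$.
For the kinetic terms with $i<k$, \eqref{eq:u} gives $[B']_{n+1}\leq\Theta\lambda^{2k-4}\log^2\lambda$.
For the terms \eqref{eq:weight} use $[\nabla^l\sigma]_{n+1}\lesssim\lambda^l$, valid for $1\leq l\leq2k-2$.
It gives $[B']_{n+1}\lesssim\lambda^{2k-2}$ in case (a) and $[B']_{n+1}\leq\Theta\lambda^{2k-3}$ in case (b).
This proves the claim.

\emph{Step 3: transport.}
By \eqref{eq:main},
\begin{align*}
D_t\nabla\sigma&=-\nabla\divv u+\nabla u*\nabla\sigma,\\
D_t(a^{-1/2}m)&=\nabla u*a^{-1/2}m+\tfrac12\chi(\divv u)a^{-1/2}m+a^{-1/2}\rho\nabla B .
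\end{align*}
For $\lambda$ frozen and $s\leq n+2k-2$, \eqref{eq:comm} and \eqref{eq:u} give
\[
\frac{\ud}{\ud t}\norm f_{(s)}\lesssim(\log\lambda)\norm f_{(s)}+\norm{D_tf}_{(s)} .
\]
Each summand of $X$ carries a power of $\lambda$ with exponent at most $-1/2$, and $\lambda'/\lambda=D\log\lambda$.
Hence, almost everywhere,
\[
X'\leq\big(C-\tfrac12DX\big)\log\lambda,\qquad\Sigma'\leq C\log\lambda .
\]
Take $D\geq\max\{4C,2C/\eta\}$.
For $\lambda_0$ large, the bounds $X\leq\frac12$ and $\Sigma\leq\frac\eta2\log\lambda$ hold initially, and they persist as long as \eqref{eq:boot1} holds.
By continuity \eqref{eq:boot1} holds on $[0,T)$.

Since $\lambda$ is bounded on $[0,T)$ and $n$ is arbitrary, $(\sigma,u)$ remains in a compact subset of $C^\infty$.
By part (1), the solution extends.
\end{proof}

\section{Breakdown of smooth geodesics}\label{sec:bd}

Incompleteness of the distance does not by itself produce an incomplete geodesic in infinite dimensions, still less a smooth one.
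We therefore construct the singular solutions directly.

\subsection{Breakdown at vacuum}
The mechanism is one-dimensional.

\begin{theorem}\label{thm:vac}
For every integer $j\geq2$ and every $K\geq1$ there is $\varepsilon>0$ with the following property.
Let $a>0$ and $b\geq0$ be smooth functions on $\RR_{>0}$ such that
\[
\abs{ra'}\leq\varepsilon a,\qquad\abs{rb'}\leq Kb,\qquad\int_0^1\sqrt{a(r)}\,\frac{\ud r}r<\infty,\qquad\lim_{r\to0}\frac{b(r)}{a(r)}=0 .
\]
On $\RR/2\mathbb Z$, with any prescribed total mass, consider the Lagrangian
\[
\frac12\int\big(\rho u^2+a(\rho)\abs{u^{(j)}}^2+b(\rho)\abs{u^{(j+1)}}^2\big)\ud x .
\]
Then there is a smooth potential flow with finite maximal time $T$.
As $t\to T$, we have $\rho(t,1)\to0$, and $\rho(t)$ converges weakly to a point mass at $x=0$.
\end{theorem}

The hypothesis on $b$ forces $b\equiv0$ or $b>0$, so the order is $j$ or $j+1$.
The idea is to concentrate the momentum in a dipole at $x=0$.
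(For right invariant metrics, momenta of this kind appear in \cite{SNDP}.)
The dipole draws in both the mass and any newly created momentum.
The rest of the circle empties, and energy conservation forces the flow to accelerate.

\begin{proof}
We take $\rho,p$ even and $u$ odd.
This symmetry persists by uniqueness, and $u$ vanishes at $0$ and $1$.
Integrals and norms are over $[0,1]$, and constants in $\lesssim$ depend only on $j$.
Let $H$ be the space of smooth odd $2$-periodic functions, and let $H_0=\{f\in H: f'(0)=0\}$.

\emph{The profile.}
Let $U=-c\sum_{n\geq1}n^{1-2j}\sin(n\pi x)$, with $c>0$ chosen so that $\norm{U^{(j)}}_{L^2}=1$.
By Parseval's identity $\int U^{(j)}f^{(j)}$ is a fixed multiple of $f'(0)$, so it vanishes for $f\in H_0$.
The sums $S_i=\sum_n n^{1-2i}\sin(n\pi x)$ satisfy $S_1=\pi(1-x)/2$ and $S_i''=-\pi^2S_{i-1}$ on $(0,1)$.
By induction, $U$ is a strictly convex polynomial on $[0,1]$ vanishing at both ends.
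Hence $U\leq-2c_0x(1-x)$ for some $c_0>0$.

\emph{Normalization.}
Put $\bar\rho(t)=\rho(t,1)$ and $\bar a=a(\bar\rho)$.
Let $\tilde\rho,\tilde a,\tilde b$ denote $\rho,a(\rho),b(\rho)$ divided by $\bar a$.
Define $v=\bar a^{1/2}u$, a new time by $\ud\tau=\bar a^{-1/2}\ud t$, and
\[
\pair{f_1,f_2}_t=\int\big(\tilde\rho f_1f_2+\tilde af_1^{(j)}f_2^{(j)}+\tilde bf_1^{(j+1)}f_2^{(j+1)}\big)\ud x .
\]
We choose the conserved energy so that $\norm v_t=1$.
Since $m=\rho p_x$,
\begin{equation}\label{eq:weak}
\pair{v,f}_t=-\bar a^{-1/2}\int\rho p\,(f'+f\sigma_x)\,\ud x,\qquad f\in H .
\end{equation}
We measure the momentum away from the origin by
\[
W=\bar a^{-1/2}\int\rho\abs p\,h\,\ud x,\qquad h(x)=\Big(\frac x{1-x}\Big)^{1/5}.
\]
We shall propagate the bounds
\begin{equation}\label{eq:boot2}
x\abs{\sigma_x}\leq\Lambda,\qquad W\leq\delta,\qquad\bar\rho\leq\rho_* .
\end{equation}
The parameters are chosen in the order $\Lambda\geq4$, $\delta$, $\varepsilon$, $\rho_*$.
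Each of the last three is small in terms of the earlier ones, and only $\rho_*$ depends on $a$, $b$ and the mass.
In particular $\Lambda\delta\leq1$ and $\varepsilon\Lambda\leq1/4$.

\emph{Initial data.}
Let $\rho_0$ be the multiple of $(\eta^2+\sin^2(\pi x/2))^{-1}$ with the prescribed mass.
Then $x\abs{\sigma_x}\leq2$, and $\rho_0(1)<\rho_*$ for $\eta$ small.
Take even bumps $p_n\geq0$ with $\int\rho_0p_n=1$ and supports shrinking to $0$.
Then $\int\rho_0p_nh\to0$.
By \eqref{eq:weak} with $f=\sin\pi x$, the corresponding energies are bounded below.
After normalizing the energy we therefore have $W(0)\leq\delta/2$ for $n$ large.
Now assume \eqref{eq:boot2} on an initial interval.

\emph{Step 1: $v$ is close to $U$.}
Integrating the bound on $\sigma_x$ gives
\[
x^\Lambda\leq\rho/\bar\rho\leq x^{-\Lambda},\qquad x^{\varepsilon\Lambda}\leq\tilde a\leq x^{-\varepsilon\Lambda}.
\]
Splitting the integral at $x=\bar\rho^{1/(2+\Lambda)}$, we find
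\begin{equation}\label{eq:moment}
\int\rho x^2\,\ud x=O\big(\bar\rho^{2/(2+\Lambda)}\big).
\end{equation}
Also $\bar a\geq a(1)\bar\rho^\varepsilon$ and $\varepsilon<2/(2+\Lambda)$.
As $\rho_*\to0$, it follows that $\int\tilde\rho x^2\to0$, and that $\tilde\rho,\tilde b\to0$ uniformly on compact subsets of $(0,1]$.

Put $\norm f_*=\int x^{-1/5}\abs{f^{(j)}}$.
For $f\in H$, the Poincar\'e and H\"older inequalities, together with $\tilde a\geq x^{1/4}$, give
\begin{equation}\label{eq:coerc}
\norm f_{C^1}+\sup_x\frac{\abs{f'(x)-f'(0)}}{x^{1/5}}\lesssim\norm f_*\lesssim\norm{f^{(j)}}_{L^{4/3}}\lesssim\norm f_t .
\end{equation}
For $f\in H_0$ we thus have $\abs{f'+f\sigma_x}\lesssim\Lambda h\norm f_*$, and \eqref{eq:weak} yields
\begin{equation}\label{eq:orth}
\abs{\pair{v,f}_t}\lesssim\Lambda\delta\norm f_*\lesssim\Lambda\delta\norm f_t,\qquad f\in H_0 .
\end{equation}

Choose $U_\delta\in H$ with $U_\delta^{(j)}\in C_c^\infty(0,1)$ and $\norm{U_\delta^{(j)}-U^{(j)}}_{L^4}\leq\delta$.
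This is possible because the only constraint, present for odd $j$, is that $U_\delta^{(j)}$ have mean zero, as $U^{(j)}$ then does.
For $\varepsilon$ and then $\rho_*$ small,
\[
\norm{\tilde aU_\delta^{(j)}-U^{(j)}}_{L^4}\leq2\delta,\qquad\int\big(\tilde\rho U_\delta^2+\tilde b\abs{U_\delta^{(j+1)}}^2\big)\leq\delta^2 .
\]
Hence $\norm{U_\delta}_t=1+O(\delta)$, and $\abs{\pair{U_\delta,f}_t}\lesssim\delta\norm f_t$ for $f\in H_0$.

By \eqref{eq:coerc}, the closure of $H_0$ is a hyperplane in the completion of $(H,\norm\cdot_t)$.
Both $v$ and $U_\delta$ lie within $O(\Lambda\delta)$ of one of its two unit normals, so $\norm{v\mp U_\delta}_t\lesssim\Lambda\delta$.
The sign is constant in time by continuity.
Reversing the initial velocity if necessary, we get $\norm{v-U}_{C^1}\lesssim\Lambda\delta$.
For $\delta$ small we conclude that
\begin{equation}\label{eq:v}
v\leq-c_0x(1-x),\qquad v'(1)\geq c_0,\qquad\int e\lesssim(\Lambda\delta)^2,
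\end{equation}
where $e=\tilde\rho v^2+\tilde b\abs{v^{(j+1)}}^2$.

\emph{Step 2: pointwise bounds.}
Put $z=v^{(j)}$ and $R=\tilde az-(\tilde bz')'$, so that
\[
\int Rf^{(j)}=\pair{v,f}_t-\int\tilde\rho vf,\qquad f\in H .
\]
Write $f$ as an element of $H_0$ plus $(f'(0)/U_\delta'(0))U_\delta$.
By \eqref{eq:orth} and $\int\tilde\rho x^2\leq1$, the right-hand side is $O(\norm f_*)$.
For even $j$, duality gives $\abs R\lesssim x^{-1/5}$.
For odd $j$ it gives this bound up to an additive constant, and that constant is bounded because $\int R=\int\tilde az=O(1)$.

Given $x\in(0,1]$, the $L^{4/3}$ bound on $z$ provides $x_1\in[x/2,x]$ with $\abs{z(x_1)}\lesssim x^{-3/4}$.
The maximum of $\abs z$ on $[x_1,1]$ is attained either at $x_1$ or, by symmetry about $1$, at a local maximum of $\abs z$ on the circle.
At such a point $\tilde az^2\leq Rz$.
As $\abs R/\tilde a\lesssim x^{-9/20}$, in both cases $\abs{z(x)}\lesssim x^{-3/4}$.
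In particular
\begin{equation}\label{eq:vxx}
\abs{v''(x)}\lesssim x^{-3/4},
\end{equation}
which for $j\geq3$ already follows from \eqref{eq:coerc}.

Next we bound $e$ on $[\frac12,1]$, with constants depending also on $K$ and $\Lambda$.
There $\tilde\rho,\tilde b\leq1$, the function $z$ is bounded, and $y=\tilde bz'$ has the bounded derivative $\tilde az-R$.
If $b>0$, then $\tilde b$ is comparable to $\tilde b(1)$ on this interval.
If $y_*=\max_{[1/2,1]}\abs y$, then $\abs y\geq y_*/2$ on an interval of length at least $c\min\{y_*,1\}$.
Integrating $z'=y/\tilde b$ over it gives $y_*\min\{y_*,1\}\leq C\tilde b(1)$, and hence $y_*^2\leq C\tilde b(1)$.
Thus $\tilde b\abs{z'}^2$ is bounded on $[\frac12,1]$, and so is $e$.
Since $h^4$ is integrable, H\"older's inequality and \eqref{eq:v} give
\begin{equation}\label{eq:source}
\int eh\leq\Big(\int e\Big)^{3/4}\Big(\int eh^4\Big)^{1/4}\leq C_{K,\Lambda}\delta^{3/2},\qquad\int\tilde az^2h\lesssim1 .
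\end{equation}

\emph{Step 3: the bounds \eqref{eq:boot2} improve.}
Along the trajectories $\ud x/\ud\tau=v$, the quantity $\zeta=x\sigma_x$ satisfies
\[
\frac{\ud\zeta}{\ud\tau}=\Big(\frac vx-v'\Big)\zeta-xv'' .
\]
By \eqref{eq:v} and \eqref{eq:vxx} there is $x_*<1$, depending only on $j$, such that $v/x-v'\leq-c_0/2$ on $[x_*,1]$.
So $\abs\zeta\lesssim1$ while a trajectory stays there.
Once it lies in $(0,x_*]$, it tends to $0$ at least at the exponential rate $c_0(1-x_*)$.
Since $\abs{v/x-v'}+\abs{xv''}\lesssim x^{1/4}$, Gr\"onwall's inequality gives $\abs\zeta\leq C_1$, with $C_1\geq2$ depending only on $j$.
We set $\Lambda=2C_1$.

For $W$, recall that $D_tp=B$.
We have
\[
\rho\abs B\leq\varepsilon\tilde az^2+Ke,\qquad vh'=\frac{vh}{5x(1-x)}\leq-\frac{c_0}5h,\qquad\Big|\frac{\ud}{\ud\tau}\log\bar a\Big|\lesssim\varepsilon .
\]
Differentiating $W$ in Lagrangian coordinates and using \eqref{eq:source}, we obtain almost everywhere
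\[
\frac{\ud W}{\ud\tau}\leq-\Big(\frac{c_0}5-C\varepsilon\Big)W+C\varepsilon+C_{K,\Lambda}\delta^{3/2}.
\]
For $\delta$ and then $\varepsilon$ small, this preserves $W\leq\delta/2$.

Finally, $\bar\rho$ decreases, because
\[
\bar\rho_t=-\bar\rho\,u_x(t,1)\leq-c_0\,\bar\rho\,a(\bar\rho)^{-1/2}.
\]
So \eqref{eq:boot2} holds on the whole forward interval of existence $[0,T)$, and the last inequality gives
\[
T\leq\frac1{c_0}\int_0^{\rho_*}\sqrt{a(r)}\,\frac{\ud r}r<\infty .
\]
If $\bar\rho$ did not tend to $0$, then $u_x$ and hence $\sigma$ would be bounded, contradicting Proposition~\ref{prop:cont}.
Concentration of the mass now follows from \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of part (4)]
A solution on the circle gives a solution on $S^1\times M'$ that is constant along $M'$.
Changing the length of the circle multiplies $a$ and $b$ by constants, which does not affect the hypotheses of Theorem~\ref{thm:vac}.
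If $K$ is small, apply that theorem with $j=k$, $a=a_k$ and $b=0$.

For general $K\geq1$ and $k\geq3$, take $j=k-1$, $b=a_k$, and the corresponding $\varepsilon$.
The function $f(s)=\sqrt{a_k(e^{-s})}$ is integrable on $[0,\infty)$.
Choose a positive nondecreasing function $\psi\to\infty$ with $f\psi$ integrable, and set
\[
a_{k-1}(e^{-s})=F(s)^2,\qquad F(s)=\int_0^\infty\frac{f(s')\psi(s')}{\cosh(\varepsilon(s-s')/2)}\,\ud s',\qquad s\in\RR .
\]
Then $F$ is smooth, positive and integrable, and $\abs{F'}\leq\varepsilon F/2$.
Since $\abs{f'}\leq Kf/2$, integration over $[s,s+1]$ gives $F(s)\geq cf(s)\psi(s)$ for $s\geq0$.
Thus $a=a_{k-1}$ satisfies the hypotheses of Theorem~\ref{thm:vac}.
\end{proof}

\subsection{Breakdown at high density}
If $a_k$ decays fast enough at high density, the top order term cannot prevent the caustics of Burgers' equation.
Persistence of Burgers singularities under other kinds of perturbation is studied, for example, in \cite{OP}.

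\begin{theorem}\label{thm:high}
Let $k\geq2$, $V=0$, $a_0=r$ and $a_k=\delta r^{-N}$, with no other coefficients.
For $N\geq N_0(M,k)$ and $0<\delta\leq\delta_0(M,k,N)$ there is a smooth potential flow with maximal time $T<1$ whose density is bounded below on $[0,T)$.
\end{theorem}

Part (5) follows by modifying $a_0$ below the range of this density.

\begin{proof}
Take $\rho_0$ constant and $w(0)=\nabla p_0$ with $\abs{\nabla p_0}\leq1$.
The function $p_0$ will depend only on $M$.
Define
\begin{gather*}
\ell=(\delta\rho^{-N-1})^{1/(2k)},\qquad\lambda=\Lambda e^{Dt}(\rho/\rho_0)^\kappa,\\
z=w-u=\rho^{-1}(\nabla^k)^*(a_k\nabla^ku),\qquad S=\nabla w,\qquad G=1+\abs S .
\end{gather*}
The tensor $S$ is symmetric, since $w$ is a gradient.
By \eqref{eq:w},
\begin{equation}\label{eq:F}
D_tw=F:=-(\nabla u)^\top z+\nabla\beta,\qquad\beta=-\tfrac N2\ell^{2k}\abs{\nabla^ku}^2 .
\end{equation}
On an initial subinterval of $[0,1]$ assume that
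\begin{equation}\label{eq:boot3}
\lambda\geq1,\quad\abs w\leq2,\quad\abs{\nabla w},\abs{\nabla^2w}\leq\lambda,\quad\abs{\nabla^l\sigma}\leq\lambda\ell^{1-l}\quad(1\leq l\leq k+2).
\end{equation}
Constants in $\lesssim$ and $O(\cdot)$ depend only on $M$ and $k$.
We write $o(1)$ for quantities that tend to zero uniformly as $\delta\to0$, with all other parameters fixed.
We require $N\geq4k\kappa$.
Since $\lambda\geq1$ bounds $\rho$ from below, this gives $\ell\lambda^2=o(1)$.

\emph{Step 1: the velocity.}
Let $Z$ be the least number such that $\abs{\nabla^su}\leq Z\lambda\ell^{-(s-2)_+}$ for $0\leq s\leq2k+1$.
For $l=0,1,2$ write
\[
\nabla^lz=\ell^{2k}(\nabla^*\nabla)^k\nabla^lu+E_l .
\]
The error $E_l$ consists of curvature terms, which are $\ell^{2k}$ times derivatives of $u$ of order at most $2k+l-2$, and of terms
\[
\ell^{2k}\,\nabla^{r_1}\sigma*\dots*\nabla^{r_\nu}\sigma*\nabla^{2k+l-r}u,\qquad r_i\geq1,\quad1\leq r=\textstyle\sum r_i\leq k+l,
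\]
with coefficients depending on $N$.
The product of the $\sigma$-factors is at most $(\lambda\ell)^\nu\ell^{-r}$.
Hence $\abs{E_l}\leq o(1)Z\lambda\ell^{2-l}$.

Both $\abs{\nabla\ell}$ and $\ell\abs{\nabla\log\lambda}$ are $o(1)$, so Lemma~\ref{lem:res} applies to $\nabla^lu$ for $l=0,1,2$.
It gives $Z\lesssim1+o(1)Z$, and thus $Z\lesssim1$.
Since $k+3\leq2k+1$, it follows that
\[
\abs{\nabla^lz}\lesssim\lambda\ell^{2-l},\qquad\abs{\nabla^{l+1}\beta}\leq o(1)\lambda\ell^{2-l},\qquad l=0,1,2 .
\]
In particular $\abs u\leq3$ and $\abs{\nabla u}\leq G$.
Inserting these bounds in \eqref{eq:F} gives
\begin{equation}\label{eq:Fb}
\abs F+\abs{\nabla F}+G\abs{\nabla z}=o(1),\qquad\abs{\nabla^2F}\lesssim G\lambda .
\end{equation}

\emph{Step 2: a Riccati equation.}
By \eqref{eq:comm} and \eqref{eq:Fb} we have $\abs w\leq1+o(1)$ and
\[
D_tS=-S^2+O(1),\qquad\text{so that}\qquad D_t\tr S\leq-\tfrac1d(\tr S)^2+C_0,
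\]
where $C_0$ depends only on $M$.
Choose $p_0$ with $\divv\nabla p_0$ so negative at one point that this inequality forces $\tr S\to-\infty$ along the corresponding trajectory before time $1$.

The equation for $S$, read in a parallel frame along trajectories, also bounds its eigenvalues from above.
Hence $\abs S\leq C-\tr S$, and
\begin{equation}\label{eq:compress}
D_t\sigma=-\tr S+o(1)\geq G-C_2,
\end{equation}
where $C_2$ depends only on $M$ and $p_0$.
In particular $\rho\geq\rho_0e^{-C_2}$.

\emph{Step 3: the bounds \eqref{eq:boot3} improve.}
Let $f$ be one of $\nabla w$, $\nabla^2w$, $\nabla^l\sigma$, and let $\varpi$ be its bound in \eqref{eq:boot3}.
Then $\abs{D_tf}\leq C_3G\varpi$ with $C_3=C_3(M,k)$.
For $\nabla w$ and $\nabla^2w$ this follows from \eqref{eq:comm} and \eqref{eq:Fb}.
For $\nabla^l\sigma$, the source $\nabla^l\divv u$ is $O(\lambda\ell^{1-l})$.
The term $\nabla^iu*\nabla^{l+1-i}\sigma$ is $O(G\varpi)$ for $i=1$ and $O(\lambda\ell\varpi)$ for $i\geq2$, and the curvature terms are smaller.

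Set $\kappa=2C_3$ and $D=(\kappa+N+1)C_2$.
By \eqref{eq:compress}, each of the weights satisfies $D_t\varpi\geq\kappa G\varpi$.
Thus $\abs{D_tf}\leq\frac12D_t\varpi$.
Choose $\Lambda\geq2$ so that $\abs f\leq\varpi/2$ initially, which is possible uniformly in $\delta$ because $\rho_0$ is constant.
Then $\abs f\leq\varpi/2$ and $\lambda\geq2$ persist along trajectories.
For $\delta$ small, \eqref{eq:boot3} therefore holds on $[0,\min\{T,1\})$, and Step~2 gives $T<1$.
\end{proof}

\subsection{Outlook}\label{sec:outlook}
Our results leave the following questions open.
\begin{itemize}
\item Does Corollary~\ref{cor:iff} hold on manifolds without a circle factor, and in the remaining case $(d,k)=(1,2)$?
In that case we prove necessity only when $ra_2'/a_2$ is small.
\item Is the auxiliary coefficient $a_{k-1}$ in part (4) needed when $K$ is large?
A test case is the metric $\int_M\rho(\abs u^2+\abs{\nabla^ku}^2)\mu$.
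\item What is the exact decay exponent at high density for smooth solutions?
Part (2) and Theorem~\ref{thm:high} leave the range between $\alpha$ and $N_0$ undecided.
Remark~\ref{rem:alpha} concerns paths, which need not be geodesics.
\end{itemize}

\section{Application: Riemannian metrics on probability densities}

Let $V=0$.
By \cite[\S3]{BM}, the map $\varphi\mapsto\rho$ is a Riemannian submersion onto $P^\infty(M)$ for an induced metric $\bar G$ of order $k-1$.
A velocity is horizontal exactly when $m=\rho\nabla p$.
Thus the geodesics of $\bar G$ are the densities of potential flows.

\begin{corollary}
The space $(P^\infty(M),\bar G)$ is geodesically complete under the hypotheses of part (2) or (3) of the Main Theorem.
It is geodesically incomplete for the metrics of part (4), and for those of part (5) with $k\geq d/2+1$.
In particular, Corollary~\ref{cor:iff} also holds for $\bar G$.
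\end{corollary}

\begin{proof}
For completeness, lift the initial data horizontally and project the global solution.
The solutions in Theorems~\ref{thm:vac} and~\ref{thm:high} are potential flows.
By Proposition~\ref{prop:cont}(a), $\log\rho$ becomes unbounded along them in finite time, so their projections cannot be continued in $P^\infty(M)$.
\end{proof}

\appendix

\section{Sobolev inequalities}
The following inequalities are standard.
The third is a weak form of the inequality of Brezis and Wainger~\cite{BW}.

\begin{lemma}\label{lem:sob}
Let $k\geq2$, $1\leq q<\infty$ and $\lambda\geq2$.
For smooth vector fields $u$ on $M$,
\begin{enumerate}
\item[(i)] $\norm{\nabla u}_{W^{k-1,q}}\lesssim\norm{\nabla^ku}_{L^q}$;
\item[(ii)] $\abs{\nabla u(x)}\lesssim\int_M\dist(x,\cdot)^{-(d+1-k)_+}\abs{\nabla^ku}\,\mu$;
\item[(iii)] $\norm{\nabla u}_{L^\infty}\lesssim\norm{\nabla u}_{W^{1,d}}\log\lambda+\lambda^{-1}\norm{\nabla^2u}_{L^\infty}$.
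\end{enumerate}
\end{lemma}

\begin{proof}
By Rellich's theorem, $\norm f_{L^q}\lesssim\norm{\nabla f}_{L^q}$ for tensor fields $f$ that are $L^2$-orthogonal to all parallel ones.
Integration by parts shows that $f=\nabla^iu$ has this property for $i\geq1$.
This gives (i).

If $k-1\geq d$, then (ii) follows from (i) and $W^{d,1}\subset L^\infty$.
Otherwise combine (i) with Sobolev's integral representation
\[
\abs{f(x)}\lesssim\int_M\dist(x,\cdot)^{n-d}\abs{\nabla^nf}\,\mu+\norm f_{W^{n-1,1}},\qquad1\leq n\leq d,
\]
for $f=\nabla u$ and $n=k-1$.
For (iii) take $n=1$, split the integral at distance $1/\lambda$, and use H\"older's inequality on the outer part.
\end{proof}

\section{Resolvent lemma}
The proof of the next lemma uses the scaling method of Simon~\cite{Si}.

\begin{lemma}\label{lem:res}
Fix $k\geq1$ and a tensor type.
There are $\eta,C>0$ with the following property.
If $\ell,\lambda$ are smooth positive functions on $M$ with $\ell+\abs{\nabla\ell}+\ell\abs{\nabla\log\lambda}\leq\eta$, then all smooth tensor fields $f$ of that type satisfy
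\[
\max_{0\leq i<2k}\,\sup_M\frac{\ell^i\abs{\nabla^if}}\lambda\leq C\sup_M\frac{\abs{f+\ell^{2k}(\nabla^*\nabla)^kf}}\lambda .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\ell_n,\lambda_n,f_n$, with $\eta_n\to0$, for which the left-hand side equals $1$ and the supremum on the right tends to $0$.
Let the left-hand side be attained at $x_n$.
Magnify normal coordinates at $x_n$ by $1/\ell_n(x_n)$, and divide the components of $f_n$ by $\lambda_n(x_n)$.

On compact subsets of $\RR^d$ the metrics converge smoothly to the Euclidean one, while $\ell_n/\ell_n(x_n)$ and $\lambda_n/\lambda_n(x_n)$ converge uniformly to $1$.
The rescaled fields are locally bounded in $C^{2k-1}$.
By the equation and interior estimates, they are locally bounded in $W^{2k,q}$ for every $q<\infty$.
So a subsequence converges locally in $C^{2k-1}$ to a bounded nonzero solution of $f+(-\Delta)^kf=0$ on $\RR^d$.
The Fourier transform shows that there is no such solution.
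\end{proof}

\end{document}
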